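\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{mainA}{Theorem~\ref{main:bal2}}
\newtheorem*{mainB}{Theorem~\ref{main:unbal2}}
\newtheorem*{mainC}{Theorem~\ref{main:unbal3}}

\newcommand\stateA{Balanced $2$-partitions have exactly two minimal obstruction sets: $\{C_4\}$ and the set of all odd cycles.}
\newcommand\stateB{Unbalanced $2$-partitions have exactly two minimal obstruction sets: $\{C_3,C_4,C_6\}$ and the set of all odd cycles.}
\newcommand\stateC{Unbalanced $3$-partitions have exactly two minimal obstruction sets: $\{C_3\}$ and $\{C_4\}$.}

\begin{document}

\title{A short proof of the characterization of cycle obstruction sets for improper colorings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
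\maketitle

\begin{abstract}
A $(d_1,\ldots,d_k)$-coloring of a graph is a coloring of its vertices with $1,\ldots,k$ in which each vertex of color $i$ has at most $d_i$ neighbors of color $i$.
Choi, Liu, and Oum determined which cycle lengths must be forbidden in planar graphs to guarantee a $(D,\ldots,D)$-coloring, or a $(0,\ldots,0,D)$-coloring, for some constant $D$.
Their proof consists of three discharging arguments.

We give a short proof without discharging. It absorbs the vertices of small degree into those of large degree and examines a single vertex of the resulting planar graph.
The constants are $5$, $9$, and $43$, where the original ones are $5$, $45$, and $117$.
For the last of these we prove more: every planar graph without $4$-cycles can be vertex-partitioned into a forest and a graph of maximum degree at most $43$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs, and $C_\ell$ is the cycle of length $\ell$.
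For a set $S$ of cycles, a graph is {\it $S$-free} if no member of $S$ occurs in it as a subgraph.

Four colors suffice to color a planar graph properly~\cite{AH,AHK}, and forbidding cycles can save a color.
The classical example is the following.

\begin{thm}[Gr\"otzsch~\cite{Gr}]\label{thm:gr}
Every triangle-free planar graph has a proper $3$-coloring.
\end{thm}

Forbidding $C_4$ and $C_5$ instead does not suffice~\cite{CHKLS}, and this is one motivation for allowing some monochromatic edges.
A {\it $(d_1,\ldots,d_k)$-coloring} uses the colors $1,\ldots,k$ and gives each vertex of color $i$ at most $d_i$ neighbors of color $i$.
Every planar graph is $(2,2,2)$-colorable~\cite{CCW}.
With two colors, planar graphs of girth at least $5$ are $(4,4)$-colorable~\cite{Sk}, and those of girth at least $7$ are $(0,4)$-colorable~\cite{BK}.

Choi, Liu, and Oum~\cite{CLO} asked which of the forbidden lengths are really needed in results of this kind.
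Call $S$ an {\it obstruction set for balanced $k$-partitions} if, for some $D$, all $S$-free planar graphs are $(D,\ldots,D)$-colorable with $k$ colors.
Define an {\it obstruction set for unbalanced $k$-partitions} in the same way, with $(0,\ldots,0,D)$-colorings.
By~\cite{AH,AHK,CCW}, the empty set is an obstruction set when $k\ge4$, and also when $k=3$ in the balanced case.
Stars show that there is none when $k=1$.
The three main theorems of~\cite{CLO} settle the other cases; here minimal means minimal under inclusion.

\begin{mainA}\stateA\end{mainA}
\begin{mainB}\stateB\end{mainB}
\begin{mainC}\stateC\end{mainC}

The two sets in each theorem are incomparable.
So one has to show that both are obstruction sets, and that every obstruction set contains one of them.
The difficulty lies in the three coloring statements of Table~\ref{tab}, which are proved in~\cite{CLO} by three separate discharging arguments.

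\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c}
forbidden cycles & Choi--Liu--Oum~\cite{CLO} & Dross--Ochem~\cite{DO} & this paper\\ \hline\hline
$C_4$ & $(5,5)$ & & $(5,5)$\\ \hline
$C_3,C_4,C_6$ & $(0,45)$ & $(0,6)$ & $(0,9)$\\ \hline
$C_4$ & $(0,0,117)$ & & $(0,0,43)$
\end{tabular}
\caption{Colorings of planar graphs with forbidden cycles}\label{tab}
\end{table}

We prove all three statements by one method.
In a minimal counterexample, every vertex of small degree has a neighbor of large degree, so we can form a planar graph on the vertices of large degree alone.
This graph has a vertex with at most five neighbors, which finishes the first two proofs within a few lines.
In the third proof we keep parallel edges and find ten consecutive ones, and these expose a path that can be shortened.
Apart from Euler's formula, the only outside result used for the three theorems is Theorem~\ref{thm:gr}, which handles the set $\{C_3\}$ as it does in~\cite{CLO}.

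The constant $6$ of Dross and Ochem~\cite{DO} is better than our $9$, but it takes a recursive recoloring procedure followed by discharging.
Ossona de Mendez, Oum, and Wood~\cite{OOW} obtain the first statement, with $16$ in place of $5$, from a general counting theorem.
Our proof of the third statement gives a partition into a forest and a graph of bounded degree, which appears to be new for graphs without $4$-cycles.
For triangle-free planar graphs such a partition is due to Dross, Montassier, and Pinlou~\cite{DMP}.

Several ingredients come from earlier work.
The examples proving necessity are those of~\cite{CLO}, slightly rearranged.
Lemma~\ref{lem:six} extends the usual light-edge argument~\cite{LSWZ,Sk}, and Section~\ref{sec:bal2} adapts ideas from \cite[Lemmas 2.5 and 2.6]{CLO}.
Lemma~\ref{lem:critical} is a common version of \cite[Lemmas 3.4 and 4.4]{CLO}, and the shortening in Lemma~\ref{lem:ladder} is modeled on \cite[Lemma 4.7]{CLO}.
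Turning vertices of small degree into edges of a sparse minor is a device of Edwards, Kang, Kim, Oum, and Seymour~\cite{EKKOS}, also used in~\cite{OOW}.
Grouping parallel edges between dominating vertices is akin to the region decompositions of Alber, Fellows, and Niedermeier~\cite{AFN}.
All the lemmas we need are proved below.

Sections~\ref{sec:bal2}, \ref{sec:unbal2}, and~\ref{sec:unbal3} treat the three theorems in turn.
The best constants in Table~\ref{tab} are asked for in~\cite{CLO}, and our proof suggests one more question.

\begin{problem}
Find the least $D$ such that every planar graph without $4$-cycles can be vertex-partitioned into a forest and a graph of maximum degree at most $D$.
\end{problem}

We write $d(v)$ for the degree of a vertex $v$.
In a connected plane multigraph, $d(f)$ is the length of the boundary walk of a face $f$, and $f$ is a {\it $2$-face} if $d(f)=2$.
A {\it corner} at a vertex is the angle between two consecutive edges there, so a face $f$ has $d(f)$ corners.
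Once $D$ is fixed, a {\it $t$-link} with ends $x$ and $y$ is the union of $2D+1$ internally disjoint $x,y$-paths of length $t$.

\section{Balanced $2$-partitions}\label{sec:bal2}

\begin{thm}[\cite{CLO}]\label{main:bal2}
\stateA
\end{thm}

We begin with necessity.

\begin{lem}\label{lem:nec1}
An obstruction set for balanced $2$-partitions that omits an odd cycle contains $C_4$.
\end{lem}
\begin{proof}
Fix $D\ge0$ and $m\ge1$.
A $(D,D)$-coloring gives the two ends of a $2$-link the same color, since otherwise one end shares its color with $D+1$ of the middle vertices.
Replace each edge of a path $v_0\ldots v_m$ by a $2$-link, and then add the edge $v_0v_m$.
This edge is monochromatic in every $(D,D)$-coloring.
Hence $D+1$ copies of this graph, glued at $v_0$, form a planar graph with no $(D,D)$-coloring.
Its cycles have length $4$ or $2m+1$.
As $D$ is arbitrary, an obstruction set contains $C_4$ or $C_{2m+1}$.
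\end{proof}

Graphs without odd cycles are $(0,0)$-colorable, so Theorem~\ref{main:bal2} reduces to the next statement.

\begin{thm}\label{thm:55}
Every planar graph without $4$-cycles has a $(5,5)$-coloring.
\end{thm}

Let $G$ be a plane counterexample with $|V(G)|+|E(G)|$ minimum.
It has minimum degree at least $2$, since a vertex of degree at most $1$ can be colored last.
Call a vertex {\it big} if its degree is at least $7$, and {\it small} otherwise.

\subsection{A structural lemma}

\begin{lem}\label{lem:six}
If $u$ has a small neighbor $x$, then $u$ is big.
Moreover, $G$ has a coloring with two colors in which exactly six neighbors of $u$ share its color, and each of these six has a neighbor of the other color.
\end{lem}
\begin{proof}
Take a $(5,5)$-coloring of $G-xu$ and view it in $G$.
It fails there, so $x$ and $u$ have the same color and one of them has exactly six neighbors of that color.
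Every vertex other than $x$ and $u$ has at most five neighbors of its own color.

Call a vertex {\it free} if all its neighbors in $G$ share its color.
Switching the color of a free vertex removes all monochromatic edges at that vertex and creates none.
So neither $x$ nor $u$ is free, or a switch would give a $(5,5)$-coloring of $G$.
Hence the vertex with six neighbors of its own color has degree at least $7$, and it can only be $u$.
None of these six is free either, since switching it would again give a $(5,5)$-coloring of $G$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:55}]
By Lemma~\ref{lem:six}, all neighbors of a small vertex are big.
Define a graph $H$ on the big vertices by joining two of them if they are adjacent in $G$, or if they are consecutive in the cyclic order of the neighbors of a small vertex.
Each edge of the second kind can be drawn alongside the corresponding path of length $2$, so $H$ is planar.
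Let $u$ be a vertex of degree at most $5$ in $H$.
Since $u$ is big, it has a small neighbor in $G$.
Take the coloring from Lemma~\ref{lem:six}, and let $M$ consist of the six neighbors of $u$ that share its color.

For each small $z\in M$, we claim that some neighbor $w_z$ of $z$ that is next to $u$ in the cyclic order around $z$ lies outside $M$.
If $d(z)=2$, then the second neighbor of $z$ has the other color.
If $d(z)\ge3$, then there are two candidates $w$ and $w'$, and they are not both in $M$ because $uwzw'$ would be a $4$-cycle.
This proves the claim.

The vertices $w_z$ are distinct, as $w_z=w_{z'}$ would give the $4$-cycle $uzw_zz'$.
Together with the big vertices of $M$, they are six distinct neighbors of $u$ in $H$, a contradiction.
\end{proof}

\section{Unbalanced $2$-partitions}\label{sec:unbal2}

\begin{thm}[\cite{CLO}]\label{main:unbal2}
\stateB
\end{thm}

Again we begin with necessity.

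\begin{lem}\label{lem:nec2}
An obstruction set for unbalanced $2$-partitions that omits an odd cycle contains $C_3$, $C_4$, and $C_6$.
\end{lem}
\begin{proof}
Such a set is also an obstruction set for balanced $2$-partitions, so it contains $C_4$ by Lemma~\ref{lem:nec1}.
Fix $D$, and call a rooted planar graph {\it rigid} if one of the two colors never appears on its root in a $(0,D)$-coloring.
Attach a copy of a rigid graph, by its root, to each vertex of $K_{1,D+1}$.
The result is planar and has no new cycle lengths.
It has no $(0,D)$-coloring, since $K_{1,D+1}$ would be monochromatic.
So it suffices to find a rigid graph whose only cycles are triangles and, for each odd $\ell\ge5$, one whose cycles have length $6$ or $\ell$.

For the first, take $D+1$ triangles sharing only the root.
Each has a vertex of color $2$ other than the root, so the root cannot have color $2$.

For the second, note that the ends of an edge cannot both have color $1$, and the ends of a $3$-link cannot both have color $2$.
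Indeed, each of the $2D+1$ paths of the link has an inner vertex of color $2$, and $D+1$ of these vertices are adjacent to the same end.
Let $m\ge1$, and number the edges of a rooted $C_{2m+1}$ consecutively as $1,\ldots,2m+1$, starting at the root.
If we replace the even-numbered edges by $3$-links, then color $1$ on the root forces the colors to alternate around the odd cycle, which is impossible.
If we replace the odd-numbered edges instead, then the same holds for color $2$.
Both graphs are therefore rigid.
Their cycle lengths other than $6$ are $4m+1$ and $4m+3$, respectively.
\end{proof}

It remains to show that $\{C_3,C_4,C_6\}$ is an obstruction set.

\begin{thm}\label{thm:09}
Every $\{C_3,C_4,C_6\}$-free planar graph has a $(0,9)$-coloring.
\end{thm}

\subsection{Structural lemmas}

The two lemmas here also serve Section~\ref{sec:unbal3}.
For $r\in\{0,1\}$, an {\it $(r,D)$-split} of a graph $G$ is a partition $(A,B)$ of $V(G)$ such that $G[B]$ has maximum degree at most $D$, and $G[A]$ is edgeless if $r=0$ and is a forest if $r=1$.
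Adding to $A$ a vertex with at most $r$ neighbors in $A$ preserves the condition on $A$.
We say that $G$ is {\it $(r,D)$-critical} if it has no $(r,D)$-split, but $G-v$ has one for every vertex $v$.
In such a graph, a vertex is {\it big} if its degree is at least $D+r+2$, and {\it small} otherwise.

\begin{lem}\label{lem:critical}
An $(r,D)$-critical graph $G$ has minimum degree at least $r+2$, and each of its small vertices has a big neighbor.
\end{lem}
\begin{proof}
Given a vertex $v$, choose an $(r,D)$-split $(A,B)$ of $G-v$ with $A$ maximal.
Every vertex of $B\cup\{v\}$ has at least $r+1$ neighbors in $A$.
Otherwise, adding it to $A$ would either contradict maximality or give a split of $G$.
Since $(A,B\cup\{v\})$ is not a split of $G$, some $w\in B\cup\{v\}$ has at least $D+1$ neighbors in $B\cup\{v\}$.
Then $w$ is big, and $w$ is $v$ or a neighbor of $v$.
In both cases $v$ has a neighbor in $B$, so $d(v)\ge r+2$.
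\end{proof}

In a critical graph, assign to each small vertex one big neighbor, its {\it parent}.
A big vertex $u$, its {\it children}, and the edges from $u$ to its children form the {\it star} $T_u$.
The stars partition the vertex set.
An edge that belongs to no star is a {\it sibling edge} if its ends have the same parent, and otherwise it is a {\it cross edge}, joining two different stars.
A cross edge between $T_u$ and $T_v$ extends through these stars to a unique $u,v$-path, which we call its {\it route}.
Routes have length at most $3$, and different cross edges have different routes.

\begin{lem}\label{lem:routes}
Suppose a critical graph has no $4$-cycles, and let $u$ and $v$ be distinct big vertices.
Among the routes from $u$ to $v$, at most one has length $2$, the lengths $1$ and $3$ do not both occur, and those of length $3$ are internally disjoint.
\end{lem}
\begin{proof}
Two routes of length $2$ form a $4$-cycle, and so do routes of lengths $1$ and $3$.
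Let $uxyv$ and $ux'y'v$ be different routes, so that $x,x'$ are children of $u$ and $y,y'$ are children of $v$.
If $x=x'$ then $xyvy'$ is a $4$-cycle, and the case $y=y'$ is symmetric.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:09}]
A counterexample with the fewest vertices is $(0,9)$-critical, so its big vertices have degree at least $11$.
Contracting every star gives a planar graph, and hence some star $T_u$ is adjacent to at most five others.

There are no triangles and so no sibling edges.
Thus each child of $u$, having degree at least $2$, is incident with a cross edge.
Each neighbor of $u$ that is not its child is joined to $u$ by a cross edge.
So at least $d(u)\ge11$ cross edges leave $T_u$, and three of them go to the same star $T_v$.
By Lemma~\ref{lem:routes}, two of their routes have length $3$ and are internally disjoint.
These form a $6$-cycle, a contradiction.
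\end{proof}

\section{Unbalanced $3$-partitions}\label{sec:unbal3}

\begin{thm}[\cite{CLO}]\label{main:unbal3}
\stateC
\end{thm}

One example proves necessity.

\begin{lem}\label{lem:nec3}
Every obstruction set for unbalanced $3$-partitions contains $C_3$ or $C_4$.
\end{lem}
\begin{proof}
Fix $D$, and attach $D+1$ copies of $K_4$ at each vertex of a triangle.
This graph is planar, and its cycles have length $3$ or $4$.
In a $(0,0,D)$-coloring, every triangle uses color $3$.
So some vertex of the central triangle has color $3$, and it has a neighbor of color $3$ in each of its $D+1$ copies of $K_4$, which is impossible.
\end{proof}

The set $\{C_3\}$ is an obstruction set by Theorem~\ref{thm:gr}.
Since forests are bipartite, the following theorem shows that $\{C_4\}$ is one too, and completes the proof of Theorem~\ref{main:unbal3}.

\begin{thm}\label{thm:43}
The vertices of a planar graph without $4$-cycles can be partitioned into two sets, one inducing a forest and the other a graph of maximum degree at most $43$.
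In particular, the graph has a $(0,0,43)$-coloring.
\end{thm}

Let $G$ be a plane counterexample with the fewest vertices.
Then $G$ is connected and $(1,43)$-critical.
Its big vertices have degree at least $46$, and its minimum degree is at least $3$ by Lemma~\ref{lem:critical}.

\subsection{A structural lemma}

A {\it ladder} consists of five internally disjoint paths $ux_iy_iv$, for $1\le i\le5$, together with the edges $y_1y_2$, $x_2x_3$, $y_3y_4$, and $x_4x_5$, where $x_i$ and $y_i$ have degree $3$ in $G$ for $i\in\{2,3,4\}$.
See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,
  s/.style={circle,draw,fill=black,inner sep=1.6pt},
  o/.style={circle,draw,fill=white,inner sep=1.6pt}]
\begin{scope}
\node[o,label=above:$u$] (u) at (3,2.7) {};
\node[o,label=below:$v$] (v) at (3,-1.3) {};
\foreach \i in {1,5}{
  \node[o,label=below left:$x_{\i}$] (x\i) at (\i,1.4) {};
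  \node[o,label=above left:$y_{\i}$] (y\i) at (\i,0) {};}
\foreach \i in {2,3,4}{
  \node[s,label=below left:$x_{\i}$] (x\i) at (\i,1.4) {};
  \node[s,label=above left:$y_{\i}$] (y\i) at (\i,0) {};}
\foreach \i in {1,...,5}{\draw (u)--(x\i)--(y\i)--(v);}
\draw (y1)--(y2) (x4)--(x5);
\draw[very thick] (y2)--(x2)--(x3)--(y3)--(y4)--(x4);
\end{scope}
\begin{scope}[xshift=6.5cm]
\node[o,label=above:$u$] (U) at (3,2.7) {};
\node[o,label=below:$v$] (V) at (3,-1.3) {};
\foreach \i in {1,5}{
  \node[o,label=below left:$x_{\i}$] (X\i) at (\i,1.4) {};
  \node[o,label=above left:$y_{\i}$] (Y\i) at (\i,0) {};
  \draw (U)--(X\i)--(Y\i)--(V);}
\node[s,label=above left:$y_2$] (Y2) at (2,0) {};
\node[s,label=left:$x_4$] (X4) at (4,1.4) {};
\draw (Y1)--(Y2)--(V) (U)--(X4)--(X5);
\draw[very thick] (Y2)--(X4);
\end{scope}
\end{tikzpicture}
\caption{A ladder in $G$ and its replacement in $G'$. Black vertices have degree $3$.}\label{fig}
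\end{figure}

\begin{lem}\label{lem:ladder}
$G$ contains no ladder.
\end{lem}
\begin{proof}
Suppose it does, and let $Q$ be the path $y_2x_2x_3y_3y_4x_4$.
Obtain $G'$ by deleting the four inner vertices of $Q$ and adding the edge $y_2x_4$, which is not in $G$.
Then $G'$ is planar.
A $4$-cycle of $G'$ would use $y_2x_4$, and hence also one of $uv$, $uy_1$, $x_5v$, $x_5y_1$.
These edges would give $G$ the $4$-cycles $uvy_1x_1$, $uy_1y_2x_2$, $x_5vy_4x_4$, $x_5y_1x_1u$, respectively.
So $G'$ has no $4$-cycles, and by minimality it has a $(1,43)$-split $(A',B')$.

Extend it to a partition $(A,B)$ of $V(G)$ by putting $x_2,x_3$ in the part that avoids $u$, and $y_3,y_4$ in the part that avoids $v$.
Every edge of $G[A]$ or $G[B]$ that is not in $G'$ now lies on $Q$.
All vertices of $Q$ have degree $3$, so $G[B]$ has maximum degree at most $43$.
A cycle of $G[A]$ would have to pass through an inner vertex of $Q$, and hence contain all of $Q$.
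Replacing $Q$ by $y_2x_4$ would then give a cycle of $G'[A']$.
Thus $(A,B)$ is a $(1,43)$-split of $G$, a contradiction.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:43}]
We find a ladder in $G$.
Choose parents as in Section~\ref{sec:unbal2}.
The sibling edges form a matching, since $G$ has no $4$-cycles.
Deleting them leaves a connected plane graph $G_0$ of minimum degree at least $2$.
Contract every star of $G_0$ to its center, keeping parallel edges.
This gives a connected loopless plane multigraph $H$ whose edges are the cross edges.
Every child is incident with a cross edge, so $d_H(u)\ge d_G(u)\ge46$ for each vertex $u$ of $H$.

All faces of $H$ have length at least $2$, and $t\le3(t-2)$ for $t\ge3$.
By Euler's formula,
\[
\sum_{f:\,d(f)\ge3}d(f)\le3\sum_f\bigl(d(f)-2\bigr)=6|E(H)|-6|F(H)|=6|V(H)|-12.
\]
Hence some vertex $u$ of $H$ has at most five corners that are not in $2$-faces.
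These corners cut the edges around $u$ into at most five intervals.
Since $d_H(u)>5\cdot9$, there are ten consecutive edges at $u$ such that every two successive ones bound a $2$-face.
All ten therefore join $u$ to the same vertex $v$.
By Lemma~\ref{lem:routes}, at least nine of their routes have length $3$, so five consecutive ones do.
Write these, in order, as $ux_iy_iv$ for $1\le i\le5$.
They are internally disjoint by the same lemma.

For $1\le i\le4$, the $2$-face between $x_iy_i$ and $x_{i+1}y_{i+1}$ comes from a face $f_i$ of $G_0$.
The boundary walk of $f_i$ consists of these two edges, a walk in $T_u$, and a walk in $T_v$.
As $G_0$ has no vertex of degree $1$, this boundary walk never turns back along the edge just used.
So it is the $6$-cycle $ux_iy_ivy_{i+1}x_{i+1}$.

Let $i\in\{2,3,4\}$.
The edges $x_iu$ and $x_iy_i$ form a corner of both $f_{i-1}$ and $f_i$, so they are the only edges of $G_0$ at $x_i$.
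Thus $x_i$ has degree exactly $3$ in $G$, and its third edge is a sibling edge drawn inside $f_{i-1}$ or $f_i$.
This edge must end at $x_{i-1}$ or $x_{i+1}$.
Likewise, $y_i$ has degree $3$ and is adjacent to $y_{i-1}$ or $y_{i+1}$.

Reversing the numbering if necessary, we may assume that $x_2x_3\in E(G)$.
Since $G$ has no $4$-cycles, $x_jx_{j+1}$ and $y_jy_{j+1}$ are never both edges.
So $y_2y_3\notin E(G)$, which forces $y_1y_2,y_3y_4\in E(G)$.
Then $x_3x_4\notin E(G)$, which forces $x_4x_5\in E(G)$.
We have found a ladder, contrary to Lemma~\ref{lem:ladder}.
\end{proof}

\end{document}
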